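\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pone}{\mathcal{P}_1}
\newcommand{\Ptwo}{\mathcal{P}_2}
\newcommand{\dba}{\mathcal{B}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\init}{s_{\mathsf{init}}}

\title{Half-Positionality for Deterministic B\"uchi Automata:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An objective is \emph{half-positional} if, in every game on a graph, the
player who pursues it has an optimal strategy that uses no memory. Bouyer,
Casares, Randour, and Vandenhove characterized the half-positional objectives
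among those recognized by deterministic B\"uchi automata, by three conditions
on their residuals. We give a short, self-contained proof of their theorem. It
covers arenas and sets of colors of any cardinality, and it includes the lift
from finite one-player arenas. For necessity, we write down the acceptance
condition on the residuals instead of transforming an automaton. For
sufficiency, we write down the positional strategy instead of constructing
universal graphs.
\end{abstract}

\section{Introduction}

\paragraph{Graph games and half-positionality.}
Two players move a token forever along the colored edges of a graph. The first
player wants the resulting sequence of colors to belong to a given set $W$,
her \emph{objective}. In reactive synthesis, a winning strategy for her is a
correct controller, and the cheapest controllers are the \emph{positional}
ones, which look only at the current vertex. The objective $W$ is
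\emph{half-positional} if, on every graph, one positional strategy wins for
her from all the vertices where winning is possible.

\paragraph{Deterministic B\"uchi automata and residuals.}
The \emph{residual} of $W$ after a finite word $u$ is the set of infinite
words $w$ such that $uw\in W$. Residuals are the states of a deterministic
transition structure, the \emph{prefix-classifier}. Bouyer, Casares, Randour,
and Vandenhove~\cite{BCRV24} proved that an objective recognized by a
deterministic B\"uchi automaton (DBA) is half-positional exactly when
\begin{enumerate}
\item its residuals form a chain under inclusion;
\item whenever reading a word strictly enlarges the current residual,
      repeating that word forever wins;
\item some choice of B\"uchi transitions on the prefix-classifier recognizes
      the objective.
\end{enumerate}

\paragraph{Earlier proofs.}
Two parts of the original proof are long. The first is the necessity of the
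third condition~\cite[Section~4.3]{BCRV24}. It starts with prefix-independent
objectives, for which it saturates the automaton, merges states, and finds a
state with a greatest set of non-accepting cycles. It then reduces the general
case to that one by a change of alphabet, and collapses the automaton one
residual at a time. The second is sufficiency~\cite[Section~5]{BCRV24}. It
constructs a family of ordered graphs, proves them monotonic and universal,
and applies a theorem of Ohlmann~\cite{Ohl23}.

The closest later work is that of Casares and Ohlmann~\cite{CO26}, who reprove
the B\"uchi case on their way to a characterization for all $\omega$-regular
objectives. They treat prefix-independent objectives using \emph{super words}
and \emph{super letters}. They then localize the objective to each residual,
over a new alphabet, and transform the automaton by an operation called
\emph{polishing}. Sufficiency again rests on universal graphs.

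\paragraph{Contributions.}
We give a new proof of the characterization (Theorem~\ref{thm:main}). It has
no separate prefix-independent case, no change of alphabet, no normal form or
transformation of automata, and no universal graph. It invokes no outside
result on games or automata, not even the positionality of B\"uchi games.

\paragraph{Technical overview.}
Call a word a \emph{losing loop} on a residual if it leads back to that
residual and loses when repeated forever. For necessity, we declare a
transition of the prefix-classifier to be B\"uchi if no losing loop starts
with it. Half-positionality lets us insert one losing loop into another, so
every path without B\"uchi transitions extends to a losing loop. One use of
the pigeonhole principle then shows that this acceptance condition is correct.

For sufficiency, we label each vertex with the least residual that can be
ensured from it, and break ties with an ordinal. Along a play, the labels
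follow the automaton, except that they sometimes drop. We start a run from
each label. These runs are nested, so they eventually merge. On a losing play,
the second condition then rules out late drops, and the ordinals would have to
decrease forever.

\paragraph{Other related works.}
Several ingredients are borrowed. The arenas of Section~\ref{sec:necessary}
and the arguments for the first two conditions are those of~\cite{BCRV24},
gathered here in one lemma. Reasoning on winning and losing cycles by rotation
and concatenation is due to Colcombet and Niwi\'nski~\cite{CN06}, and was
carried over to the prefix-classifier in~\cite{BRV23}. Our acceptance
condition is a language-theoretic form of the saturation used
in~\cite{KS15,BCRV24}, and the pigeonhole step is related to the super words
of~\cite{CO26}. Playing for the least residual is the idea of Colcombet,
Fijalkow, and Horn for safety objectives~\cite{CFH14}, and ordinal ranks are
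the classical signatures of~\cite{SE89,EJ91}. Pairs made of a residual and an
ordinal are also the vertices of the universal graphs of~\cite{BCRV24}, and
following a strategy of least label is how positional strategies are obtained
in~\cite{Ohl23}. What we add is the direct route through
Lemma~\ref{lem:prefix} and Proposition~\ref{prop:classifier}, and the merging
argument of Lemma~\ref{lem:merge}.

For general $\omega$-regular objectives, Casares and Ohlmann~\cite{CO25} give
a shorter approach to part of~\cite{CO26}. It uses universal graphs and does
not yield the lift from one-player arenas. Colcombet and Idir~\cite{CI26} and
Newman and Plummer~\cite{NP26} characterize half-positionality by closure
properties of words, of the kind in Lemma~\ref{lem:loops}(a). Both works build
on~\cite{CO26}. Idir~\cite{Idi26} gives a further characterization by a class
of non-deterministic B\"uchi automata.

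\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:char} states
the theorem. Section~\ref{sec:necessary} proves that the conditions are
necessary, and Section~\ref{sec:sufficient} that they are sufficient. These
last two sections are independent of each other.

\section{Preliminaries}\label{sec:prelim}

We fix a non-empty set $C$ of \emph{colors}, possibly infinite. The sets of
finite, non-empty finite, and infinite words are $C^*$, $C^+$, and $C^\omega$,
and $\varepsilon$ is the empty word. An infinite word is \emph{ultimately
periodic} if it has the form $ux^\omega$ with $u\in C^*$ and $x\in C^+$.

\subsection{Games and positionality}

\paragraph{Arenas and strategies.}
An \emph{arena} consists of a set $V=V_1\uplus V_2$ of vertices, of any
cardinality, and a set $E\subseteq V\times C\times V$ of edges, with at least
one edge leaving each vertex. Player $\Pone$ moves from $V_1$ and player
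$\Ptwo$ from $V_2$. The arena is \emph{finite} if $V$ and $E$ are finite, and
\emph{one-player} if $V_2=\emptyset$. A \emph{play} is an infinite path. A
\emph{history} is a finite path, and there is an empty history at each vertex.
The \emph{word} of a path is its sequence of colors.

A \emph{strategy} (always of $\Pone$) maps each history that ends in $V_1$ to
an edge leaving its last vertex. It is \emph{positional} if this edge depends
only on that vertex. A path is \emph{consistent} with a strategy if all its
moves from $V_1$ are those that the strategy prescribes.

\paragraph{Optimality and half-positionality.}
An \emph{objective} is a set $W\subseteq C^\omega$. A strategy \emph{ensures}
$W$ from $v$ if every play from $v$ consistent with it has its word in $W$. It
is \emph{optimal} if it ensures $W$ from every vertex from which some strategy
does. The objective is \emph{half-positional} over a class of arenas if each
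arena of the class admits a positional optimal strategy.

\subsection{B\"uchi automata}

\paragraph{Deterministic automata.}
A DBA $\dba$ has a finite set $S$ of states, an initial state $\init$, a total
transition function $(s,c)\mapsto s\cdot c$, which we extend to finite words,
and a set $\beta\subseteq S\times C$ of \emph{B\"uchi transitions}. An
infinite run is \emph{accepting} if it takes B\"uchi transitions infinitely
often, and \emph{rejecting} otherwise. We write $\lang(s)$ for the set of
words whose run from $s$ is accepting. The automaton \emph{recognizes}
$\lang(\init)$. A word is \emph{$\beta$-free from $s$} if its run from $s$
takes no transition of $\beta$. We need one standard fact.

\begin{lem}\label{lem:periodic}
Let $s$ and $s'$ be states of two DBA, possibly the same one, such that
$\lang(s)\not\subseteq\lang(s')$. There are $u\in C^*$ and $x\in C^+$ with
$ux^\omega\in\lang(s)\setminus\lang(s')$, $s\cdot ux=s\cdot u$, and
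$s'\cdot ux=s'\cdot u$.
\end{lem}
\begin{proof}
Read a word of $\lang(s)\setminus\lang(s')$ from $s$ and $s'$ in parallel.
Some pair of states occurs infinitely often. Take a prefix $u$ that reaches
this pair and after which the run from $s'$ takes no B\"uchi transition. Then
take a longer prefix $ux$ that reaches the same pair and such that the run
from $s$ takes a B\"uchi transition during $x$.
\end{proof}

\paragraph{Residuals and the prefix-classifier.}
For $q\subseteq C^\omega$ and $u\in C^*$, let
$q\cdot u=\{w\in C^\omega\mid uw\in q\}$. This action is \emph{monotone}:
$p\subseteq q$ implies $p\cdot u\subseteq q\cdot u$. The set of
\emph{residuals} of an objective $W$ is $Q=\{W\cdot u\mid u\in C^*\}$. In any
DBA we have $\lang(s\cdot u)=\lang(s)\cdot u$. So if a DBA recognizes $W$,
then each residual is the language of one of its states, and $Q$ is finite.

The \emph{prefix-classifier} of $W$ has set of states $Q$, initial state $W$,
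and transitions $(q,c)\mapsto q\cdot c$. For $\alpha\subseteq Q\times C$, we
denote by $\dba_\alpha$ the DBA obtained by taking $\alpha$ as its set of
B\"uchi transitions. If $\dba_\alpha$ recognizes $W$, the same identity gives
\begin{equation}\label{eq:self}
\lang(q)=q\qquad\text{for every state $q$ of $\dba_\alpha$.}
\end{equation}

\section{Half-positionality characterization}\label{sec:char}

\subsection{Three conditions}

Let $W$ be an objective recognized by a DBA, and let $Q$ be its set of
residuals. The conditions are stated in~\cite{BCRV24} with classes of finite
words. We identify the class of $u$ with the residual $W\cdot u$, which turns
the prefix preorder into inclusion.

\begin{condition}[Total prefix preorder]\label{cond:total}
For all $p,q\in Q$, we have $p\subseteq q$ or $q\subseteq p$.
\end{condition}

\begin{condition}[Progress-consistency]\label{cond:progress}
For all $q\in Q$ and $x\in C^+$, if $q\subsetneq q\cdot x$, then
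$x^\omega\in q$.
\end{condition}

\begin{condition}[Recognizability by the prefix-classifier]\label{cond:classifier}
There is $\alpha\subseteq Q\times C$ such that $\dba_\alpha$ recognizes $W$.
\end{condition}

\subsection{Characterization}

The following statement combines the main theorem of~\cite{BCRV24} with the
one-to-two-player and finite-to-infinite lift proved there.

\begin{thm}[Bouyer, Casares, Randour, and Vandenhove]\label{thm:main}
For an objective $W$ recognized by a DBA, the following are equivalent:
\begin{enumerate}
\item[(i)] $W$ is half-positional over all arenas;
\item[(ii)] $W$ is half-positional over finite one-player arenas;
\item[(iii)] $W$ satisfies Conditions~\ref{cond:total}, \ref{cond:progress},
and~\ref{cond:classifier}.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Propositions~\ref{prop:total}, \ref{prop:progress},
and~\ref{prop:classifier} show that (ii) implies (iii).
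Proposition~\ref{prop:sufficient} shows that (iii) implies (i).
\end{proof}

\section{Necessity of the conditions}\label{sec:necessary}

Throughout this section, $W$ is recognized by a DBA $\dba$ with states $S$,
initial state $\init$, and B\"uchi transitions $\beta$, and $W$ is
half-positional over finite one-player arenas. We use half-positionality only
through the next lemma, whose arena has a single vertex with a choice.

\begin{lem}\label{lem:choice}
Let $X\subseteq C^+$ be a finite set and $Z$ a finite set of ultimately
periodic words, not both empty. Some word
$t\in\{x^\omega\mid x\in X\}\cup Z$ belongs to every residual that intersects
$X^\omega\cup X^*Z$.
\end{lem}
\begin{proof}
Build a finite one-player arena around a vertex $v$, using fresh vertices for
each of the following parts. For each $x\in X$, add a cycle through $v$
labeled $x$. For each $z\in Z$, add a lasso that leaves $v$ for good and is
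labeled $z$. For each $q\in Q$, choose $u_q$ with $W\cdot u_q=q$, and add a
path labeled $u_q$ from a vertex $v_q$ to $v$ (with $v_q=v$ if
$u_q=\varepsilon$).

The words of the plays from $v$ form the set $X^\omega\cup X^*Z$. A positional
optimal strategy always takes the same edge at $v$, so from $v$ it produces a
word $t\in\{x^\omega\mid x\in X\}\cup Z$. If $q$ intersects
$X^\omega\cup X^*Z$, then $\Pone$ can ensure $W$ from $v_q$. By optimality,
$u_qt\in W$, that is, $t\in q$.
\end{proof}

\subsection{Total prefix preorder}

\begin{prop}\label{prop:total}
The objective $W$ satisfies Condition~\ref{cond:total}.
\end{prop}
\begin{proof}
If $p,q\in Q$ are incomparable, Lemma~\ref{lem:periodic} gives ultimately
periodic words $z\in p\setminus q$ and $z'\in q\setminus p$. By
Lemma~\ref{lem:choice} with $X=\emptyset$ and $Z=\{z,z'\}$, one of them lies
in $p\cap q$, a contradiction.
\end{proof}

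\subsection{Progress-consistency}

\begin{prop}\label{prop:progress}
The objective $W$ satisfies Condition~\ref{cond:progress}.
\end{prop}
\begin{proof}
If $q\subsetneq q\cdot x$, Lemma~\ref{lem:periodic} gives an ultimately
periodic word $z$ with $xz\in q$ and $z\notin q$. By Lemma~\ref{lem:choice}
with $X=\{x\}$ and $Z=\{z\}$, one of $x^\omega$ and $z$ lies in $q$. It must
be $x^\omega$.
\end{proof}

\subsection{Recognizability by the prefix-classifier}

For $q\in Q$, let $N_q$ consist of the \emph{losing loops} on $q$, together
with the empty word:
\[
N_q=\{x\in C^+\mid q\cdot x=q\text{ and }x^\omega\notin q\}\cup\{\varepsilon\}.
\]
Our acceptance condition is
\[
\alpha=\{(q,c)\in Q\times C\mid\text{no word of $N_q$ starts with $c$}\}.
\]

\begin{exa}
As in~\cite{BCRV24}, let $C=\{a,b\}$ and let $W$ be the set of words that
contain $aa$ or infinitely many $a$. The residuals are
$W\subsetneq W\cdot a\subsetneq C^\omega$. The only losing loops are the words
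of $b^+$, on $W$. So $\alpha$ contains every transition except $(W,b)$.
\end{exa}

\begin{lem}\label{lem:loops}
Let $q\in Q$ and $x,y\in C^*$.
\begin{enumerate}
\item[(a)] If $x,y\in N_q$, then $xy\in N_q$.
\item[(b)] If $xy\in N_q$, then $yx\in N_{q\cdot x}$.
\end{enumerate}
\end{lem}
\begin{proof}
Both claims are trivial if $x$ or $y$ is empty, so assume that neither is.

(a) We have $q\cdot xy=q$. If $(xy)^\omega$ were in $q$, then
Lemma~\ref{lem:choice} with $X=\{x,y\}$ and $Z=\emptyset$ would put $x^\omega$
or $y^\omega$ in $q$.

(b) We have $(q\cdot x)\cdot yx=q\cdot x$. Also $(yx)^\omega\notin q\cdot x$,
because $x(yx)^\omega=(xy)^\omega\notin q$.
\end{proof}

\begin{lem}\label{lem:prefix}
A finite word is $\alpha$-free from $q$ if and only if it is a prefix of a
word of $N_q$.
\end{lem}
\begin{proof}
If $xcy\in N_q$ with $c\in C$, then $cyx\in N_{q\cdot x}$ by
Lemma~\ref{lem:loops}(b), so $(q\cdot x,c)\notin\alpha$. Hence the words of
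$N_q$, and their prefixes, are $\alpha$-free from $q$.

We prove the converse by induction on the length. The empty word is in $N_q$.
Let $xc$ be $\alpha$-free from $q$. By induction, $xy\in N_q$ for some $y$.
Since $(q\cdot x,c)\notin\alpha$, we have $cz\in N_{q\cdot x}$ for some $z$.
We insert the second loop into the first. Parts (b), (a), and (b) of
Lemma~\ref{lem:loops} give in turn
\[
yx\in N_{q\cdot x},\qquad czyx\in N_{q\cdot x},\qquad xczy\in N_q,
\]
where the last step uses $(q\cdot x)\cdot czy=q\cdot xy=q$. The word $xc$ is a
prefix of $xczy$.
\end{proof}

\begin{prop}\label{prop:classifier}
The automaton $\dba_\alpha$ recognizes $W$, so $W$ satisfies
Condition~\ref{cond:classifier}.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:periodic}, it suffices to compare $\dba$ and $\dba_\alpha$
on the words $ux^\omega$ such that the residual $q=W\cdot u$ satisfies
$q\cdot x=q$. Such a word is rejected by $\dba$ if and only if $x\in N_q$, and
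by $\dba_\alpha$ if and only if $x$ is $\alpha$-free from $q$. The first
property implies the second by Lemma~\ref{lem:prefix}.

Conversely, let $x$ be $\alpha$-free from $q$, and let $n=|S|$. Since
$q\cdot x=q$, the word $x^n$ is also $\alpha$-free from $q$. By
Lemma~\ref{lem:prefix}, it is a prefix of some $y\in N_q$. The automaton
$\dba$ rejects $uy^\omega$, so for $k$ large enough, $y$ is $\beta$-free from
the state $s=\init\cdot uy^k$. In particular, $x^n$ is $\beta$-free from $s$.
Two of the states $s,s\cdot x,\ldots,s\cdot x^n$ coincide, so the run on
$x^\omega$ from $s$ takes only transitions already taken on $x^n$. It is
therefore rejecting. Since $\lang(s)=q\cdot y^k=q$, we obtain
$x^\omega\notin q$, that is, $x\in N_q$.
\end{proof}

\begin{rem}\label{rem:concat}
In this subsection, half-positionality served only to prove
Lemma~\ref{lem:loops}(a). Conversely, if some $\dba_{\alpha'}$ recognizes $W$,
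then $N_q$ is the set of $\alpha'$-free cycles on $q$, which is closed under
concatenation. So an objective recognized by a DBA satisfies
Condition~\ref{cond:classifier} if and only if every $N_q$ is closed under
concatenation.
\end{rem}

\section{Sufficiency of the conditions}\label{sec:sufficient}

Throughout this section, $W$ satisfies the three conditions, and $\alpha$ is
any set such that $\dba_\alpha$ recognizes $W$. All runs are runs of
$\dba_\alpha$. By~\eqref{eq:self}, the run on $w$ from $q$ is accepting if and
only if $w\in q$.

\subsection{Runs with drops}

We first consider sequences of states that follow the automaton but may, at
any step, drop to a smaller residual. On a losing word, such a sequence is
eventually an ordinary run.

\begin{lem}\label{lem:merge}
Let $c_1c_2\ldots\in C^\omega$ and $m_0,m_1,\ldots\in Q$ be such that
$m_{j+1}\subseteq m_j\cdot c_{j+1}$ for all $j$. If $c_1c_2\ldots\notin m_0$,
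then for all large enough $j$,
\[
m_{j+1}=m_j\cdot c_{j+1}\qquad\text{and}\qquad(m_j,c_{j+1})\notin\alpha.
\]
\end{lem}
\begin{proof}
Let $\varrho_i$ be the run started from $m_i$ at time $i$. Its state at time
$k\ge i$ is $\varrho_i(k)=m_i\cdot c_{i+1}\ldots c_k$. By monotonicity,
\begin{equation}\label{eq:nested}
\varrho_0(k)\supseteq\varrho_1(k)\supseteq\dots\supseteq\varrho_k(k)=m_k
\qquad\text{for all }k.
\end{equation}
Each $\varrho_i$ is rejecting, because $c_{i+1}c_{i+2}\ldots$ is not in
$\varrho_0(i)$, and hence not in $m_i$.

Two runs \emph{merge} if they are in the same state at some time, and so at
all later times. There is an index $i$ such that $\varrho_i$ merges with every
$\varrho_j$, $j\ge i$. Otherwise, we could find indices
$i_0<i_1<\dots<i_{|Q|}$ such that no two consecutive ones give merging runs.
At time $k=i_{|Q|}$, \eqref{eq:nested} would then contain $|Q|+1$ distinct
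residuals.

Fix such an $i$. For all large enough $j$, the run $\varrho_i$ takes no
B\"uchi transition from time $j$ on, and it visits the state $q=\varrho_i(j)$
infinitely often. It suffices to show that $m_j=q$ for each such $j$. As
$\varrho_j$ merges with $\varrho_i$, there is $k>j$ with
$\varrho_j(k)=\varrho_i(k)=q$. The word $x=c_{j+1}\ldots c_k$ labels an
$\alpha$-free cycle on $q$, so $x^\omega\notin q$. By~\eqref{eq:nested}, we
have $m_j\subseteq q=m_j\cdot x$. If this inclusion were strict,
Condition~\ref{cond:progress} would give $x^\omega\in m_j\subseteq q$. Hence
$m_j=q$.
\end{proof}

\subsection{A positional optimal strategy}

Recall that a tree without infinite branches has an ordinal \emph{height},
namely the least ordinal greater than the heights of the subtrees rooted at
the children of its root.

\begin{prop}\label{prop:sufficient}
The objective $W$ is half-positional over all arenas.
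\end{prop}
\begin{proof}
Fix an arena. A \emph{certificate} at a vertex $v$ is a pair $(q,\sigma)$,
where $q\in Q$ and the strategy $\sigma$ ensures $q$ from $v$. Its \emph{tree}
consists of the histories from $v$ that are consistent with $\sigma$ and whose
word is $\alpha$-free from $q$. An infinite branch would be a play consistent
with $\sigma$ whose word is not in $q$. So the tree has an ordinal height $h$,
and we call $(q,h)$ the \emph{value} of the certificate. We compare values
lexicographically, ordering residuals by inclusion. This is a well-order,
since $Q$ is a finite chain by Condition~\ref{cond:total}.

Let $U$ be the set of vertices that have a certificate. For each $v\in U$,
choose a certificate $(m(v),\sigma_v)$ of least value $(m(v),h(v))$. Let
$\tau$ be the positional strategy that plays, at each $v\in U\cap V_1$, the
first move of $\sigma_v$ from $v$. At the other vertices of $V_1$, it plays
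some fixed edge.

Consider an edge $e=(v,c,v')$ with $v\in U$, which is the move of $\tau$ if
$v\in V_1$. We claim that
\begin{enumerate}
\item[(a)] $v'\in U$ and $m(v')\subseteq m(v)\cdot c$;
\item[(b)] if $m(v')=m(v)\cdot c$ and $(m(v),c)\notin\alpha$, then
$h(v')<h(v)$.
\end{enumerate}
Indeed, the history $e$ is consistent with $\sigma_v$. Let $\sigma'$ be a
strategy that plays $\sigma_v(e\gamma)$ after each history $\gamma$ from $v'$.
Then $(m(v)\cdot c,\sigma')$ is a certificate at $v'$, which gives (a). If
$(m(v),c)\notin\alpha$, its tree is the subtree rooted at $e$ in the tree of
$(m(v),\sigma_v)$, so its height is less than $h(v)$. This gives (b).

Now let $v_0$ be a vertex from which some strategy ensures $W$. Then
$v_0\in U$ and $m(v_0)\subseteq W$. Let
$v_0\xrightarrow{c_1}v_1\xrightarrow{c_2}\cdots$ be a play consistent with
$\tau$. By (a), it stays in $U$, and the residuals $m_j=m(v_j)$ satisfy
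$m_{j+1}\subseteq m_j\cdot c_{j+1}$. If $c_1c_2\ldots\notin m_0$, then
Lemma~\ref{lem:merge} and (b) give $h(v_{j+1})<h(v_j)$ for all large enough
$j$, which is impossible for ordinals. Hence
$c_1c_2\ldots\in m_0\subseteq W$, and $\tau$ is optimal.
\end{proof}

\section{Conclusion and future work}

The characterization of~\cite{BCRV24} comes down to two facts: losing loops
can be inserted into one another, and nested runs of a finite automaton
eventually merge. Both arguments use the finiteness of the automaton, so they
do not settle the case of infinite deterministic B\"uchi automata raised
in~\cite{BCRV24}. It would also be interesting to know whether they can be
applied one priority at a time, to shorten the proof for parity automata
in~\cite{CO26}.

\end{document}
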